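\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{amplification}[theorem]{Amplification}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Critical density for the Riemann--Roch theorem]{Curves of infinite genus:\\ the critical density for the Riemann--Roch theorem}
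\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
Zakharevich proved a Riemann--Roch theorem for curves of infinite genus glued from spheres with holes. His hypotheses bound the distortion of the gluing maps and force the holes to have density zero. We remove the first restriction and find the exact extent to which the second can be relaxed.

For round holes and unitary line bundles, the theorem holds for every gluing if the density is below a constant $\nu_*$, and it can fail at density $\nu_*$. This constant is given by an explicit convex variational problem, and $1/4<\nu_*<1/3$. For bundles with multipliers bounded by $M$, the critical density is asymptotic to $1/(4M^2)$.

For holes of arbitrary shape we give a necessary and sufficient condition for the theorem to hold for all gluings and all unitary bundles.
\end{abstract}

\maketitle
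\tableofcontents

\section{Introduction}

\subsection{Motivations}
In \cite{Z}, a curve of infinite genus is built by cutting holes $R_j$ out of compact curves and gluing their boundaries in pairs by diffeomorphisms $\varphi_j$. A line bundle is given by multipliers $\psi_j$ along the seams. Sections have finite Dirichlet integral and may jump by a constant across each seam. The Riemann--Roch theorem asserts that the resulting $\db$-problem is Fredholm, with the index predicted by the finite-genus formula; see Definition~\ref{def:RR}.

The main result of that paper, \cite[Theorem 4.30]{Z}, rests on three assumptions:
\begin{enumerate}
\item[(i)] the number $M=\sup_j\max|\psi_j|$ is finite;
\item[(ii)] the boundaries are uniform quasicircles (the data are \emph{quasi-circular}), and the maps $\varphi_j$ have uniformly bounded distortion (the data are \emph{quasi-Schottky});
\item[(iii)] the matrix $(e^{-\lambda_{jl}})_{j\ne l}$ is compact on $l_2$, where $\lambda_{jl}$ is the conformal distance between $R_j$ and $R_l$.
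\end{enumerate}
Under these assumptions the problem is a compact perturbation of a trivial one. We ask where the Riemann--Roch theorem itself stops being true, once compactness is given up.

Throughout, the compact curves are spheres. We always have $M\ge1$, and we call the bundle \emph{unitary} if $M=1$. Unitary bundles exist in every degree. They include the bundle $\cO$, for which all $\psi_j=1$.

\subsection{The density of the holes}
Suppose that the holes are round discs. The complement of $\bar R_j$ in its sphere is a hyperbolic plane $\HH_j$. Give it curvature $-1$, and write $|\cdot|_j$ for its area. For $\rho>0$ put
\[
\nu(\rho)=\inf_{J_0}\ \sup_{j}\ \sup_{B}\ \frac{\bigl|B\cap\bigcup_{l\notin J_0}R_l\bigr|_j}{|B|_j},
\]
where $J_0$ runs over finite sets of indices, and $B$ over the discs of radius $\rho$ in $\HH_j$. The \emph{density} of the holes is
\[
\nu=\limsup_{\rho\to0}\nu(\rho)\in[0,1].
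\]
It is M\"obius invariant and does not depend on the gluing.

One has $|R_l|_j=4\pi/(e^{2\lambda_{jl}}-1)$. Condition (iii) makes $\sup_j\sum_{l\notin J_0}e^{-2\lambda_{jl}}$ arbitrarily small for suitable $J_0$. Thus (iii) forces $\nu=0$; indeed, it makes the \emph{total} hyperbolic area of the remaining holes small.

\subsection{The principal results}
Let $\D$ be the unit disc, and write $z=x+iy$. Call a smooth real function $f$ on $\C$ a \emph{detour} if $f=0$ on $\D$ and $f=y$ outside a compact set. Define
\begin{equation}\label{eq:E}
\cE(f)=\int_\C\bigl(|\nabla f|^2-1\bigr)_+\,dx\,dy,\qquad
\cE_*=\inf_{f\text{ a detour}}\cE(f),\qquad \nu_*=\frac{\pi}{\cE_*}.
\end{equation}

\begin{theorem}\label{th:A}
Consider curves with round holes.
\begin{enumerate}
\item If $\nu<\nu_*$, the Riemann--Roch theorem holds for all gluing diffeomorphisms and all unitary bundles. It continues to hold for $M<M_0$, where $M_0>1$ depends only on $\nu$.
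\item There is a curve with $\nu=\nu_*$, glued from two spheres by M\"obius maps, on which the Riemann--Roch theorem fails for $\cO$.
\item $1/4<\nu_*<1/3$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:B}
Consider curves with round holes.
\begin{enumerate}
\item If $M(2\nu^{1/2}+5\nu^{2/3})<1$, the Riemann--Roch theorem holds for all gluing diffeomorphisms.
\item For every $M>1$ there is a curve with $\nu\le(2M-1)^{-2}$, glued from two spheres by M\"obius maps, on which the theorem fails for some bundle with constant multipliers in $[1/M,M]$.
\end{enumerate}
Hence the critical density for the bound $M$ is $(1+o(1))/(4M^2)$ as $M\to\infty$.
\end{theorem}

For holes of any shape there is an exact criterion. Let $R$ be the union of the holes and $D$ its complement. The \emph{double} is the curve obtained by gluing every piece to its mirror image.

\begin{theorem}\label{th:C}
For spheres with arbitrary smoothly bounded holes, the following are equivalent.
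\begin{enumerate}
\item[(a)] There is a constant $C$ such that every $H^1$-function $u$ on one of the spheres which is harmonic in the holes satisfies
\begin{equation}\label{eq:ext}
\int_R|\nabla u|^2\le C\int_D|\nabla u|^2.
\end{equation}
\item[(b)] The Riemann--Roch theorem holds for every unitary bundle on every curve glued from copies of the pieces and of their mirror images.
\item[(c)] It holds for $\cO$ on the double.
\end{enumerate}
\end{theorem}

The positive statements all pass through Theorem~\ref{th:op}, which contains no hypothesis on the maps $\varphi_j$. In particular, the quasi-Schottky assumption can be deleted from the Riemann--Roch theorem of \cite{Z} (Corollary~\ref{cor:Z}).

Section~\ref{s:prelim} restates the problem in terms of a contraction $G$. Section~\ref{s:glue} shows that a gluing map, however distorted, acts as a unitary operator in suitably weighted norms. Section~\ref{s:dens} bounds $G$ by the density. There a test function is built hole by hole, from the largest to the smallest. Each step diverts a uniform gradient around one hole, and \eqref{eq:E} measures the most that the smaller holes can gain from the diversion. Section~\ref{s:ex} constructs the counterexamples. The variational problem is treated in the appendix (Section~\ref{s:app}).

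\subsection{What remains open}
For $1<M<\infty$ we obtain two-sided bounds on the critical density, not its exact value. We know no closed formula for $\nu_*$. Pieces of positive genus, which \cite{Z} also allows, are not considered.

\subsection{Historic remarks}
The framework is that of \cite{Z,Z97}. Function theory and a Riemann--Roch theorem for a different class of curves of infinite genus are developed in \cite{FKT,Me}. The use of Stokes' formula in Section~\ref{s:glue} extends the argument by which \cite[Section 5.8]{Z} computes the sections of $\cO$. It relies on the invariance of the symplectic form on $H^{1/2}$ under reparametrization, for which see \cite{NS}.

The operator $G$ is a generalized Grunsky operator. For finitely many quasicircles, Radnell, Schippers and Staubach \cite{RSS} proved that $\|G\|<1$ and that its graph describes the boundary values of holomorphic functions. A related spectral gap for periodic arrays is proved in \cite{BDT}.

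Inequality \eqref{eq:ext} is a Sobolev extension property. The closest earlier results on it concern Poincar\'e inequalities on carpets: Mackay, Tyson and Wildrick \cite{MTW} treat square carpets of positive area, and Eriksson-Bique and Gong \cite{EG} treat separated quasidiscs whose density is sufficiently small. Neither paper determines a critical density. Laminates, repeated insertion of dilute inclusions, and the duality used in the appendix are tools from the theory of composites and optimal design \cite{KS,Mi}.

\section{Preliminaries}\label{s:prelim}

\subsection{Models and gluing data}
A \emph{model} consists of countably many Riemann spheres and a countable family of \emph{holes} $R_j$, $j\in J$. The holes are Jordan domains on these spheres, with smooth boundaries $\gamma_j$ and pairwise disjoint closures. They may accumulate in any way; in particular, $D$ may have empty interior. The curve $\gamma_j$ is oriented oppositely to $\partial R_j$.

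\emph{Gluing data} consist of a pairing $j\mapsto j'$ of $J$, orientation-reversing diffeomorphisms $\varphi_j\colon\gamma_j\to\gamma_{j'}$ with $\varphi_{j'}=\varphi_j^{-1}$, and smooth functions $\psi_j$ on $\gamma_j$ with $\psi_j\cdot\varphi_j^*\psi_{j'}=1$. As in \cite{Z}, all but finitely many $\psi_j$ are constant. We assume $M<\infty$. Let $V_j$ be the span of $1$ and $\psi_j$, let $\ind\psi_j$ be the winding number along $\gamma_j$, and put
\[
d=\sum_{\{j,j'\}}(\ind\psi_j+\dim V_j-1).
\]

\subsection{The operator $G$}
Norms without a subscript are $L^2$ norms or operator norms, and $|\cdot|$ denotes Euclidean area when applied to a set. On a sphere, $\db$ identifies $H^1/\mathrm{const}$ with the space of square-integrable $(0,1)$-forms, and $S=\partial\db^{-1}$ is unitary. In an affine coordinate we identify forms with their coefficients. Then $S$ is the Beurling transform, with the symmetric kernel $-\pi^{-1}(z-\zeta)^{-2}$, and $S^*b=\overline{S\bar b}$.

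Let $\cH$ be the Hilbert sum, over the spheres, of the spaces of $H^1$-functions modulo constants which are harmonic in the holes. A function in $H^{1/2}(\gamma_j)/\mathrm{const}$ is determined by the pair $(a_j,b_j)=(\db h,\partial h)$, where $h$ is its harmonic extension to $R_j$. The space of boundary values is therefore $W=W_-\oplus W_+$. Here $W_-\subset L^2(R)$ consists of the antiholomorphic forms $a=(a_j)$, and $W_+$ of the holomorphic forms $b=(b_j)$.

The map $F\mapsto\db F$ identifies $\cH$ with $L^2(D)\oplus W_-$. Put
\[
G=1_RS\colon W_-\to W_+,\qquad G_D=1_RS\colon L^2(D)\to W_+.
\]
The boundary values $(a,b)$ of $F\in\cH$ satisfy
\begin{equation}\label{eq:ab}
b=Ga+G_D(\db F|_D).
\end{equation}
For $b\in W_+$ the form $1_RS^*b$ is antiholomorphic, so it equals $G^*b$. Since $S$ is unitary,
\begin{equation}\label{eq:GG}
GG^*+G_DG_D^*=1.
\end{equation}

Let $G_{jj}$ be the diagonal blocks of $G$, let $q=\sup_j\|G_{jj}\|$, and let $\cC$ be the off-diagonal part of $G$. For a round hole $G_{jj}=0$. In general, a Riemann map $\phi$ of $R_j$ transforms the kernel of $G_{jj}$ into a multiple of $\phi'(z)\phi'(\zeta)(\phi(z)-\phi(\zeta))^{-2}-(z-\zeta)^{-2}$. This function is bounded, so $G_{jj}$ is compact.

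\subsection{The Riemann--Roch theorem}
Let $W_\gl\subset W$ be the closed subspace of boundary values $(f_j)$ with $f_j-\psi_j\varphi_j^*f_{j'}\in V_j$ for all $j$. A \emph{section} is an element of $\cH$ whose boundary values lie in $W_\gl$.

\begin{definition}\label{def:RR}
The data \emph{satisfy the Riemann--Roch theorem} if the operator
\[
T\colon W_\gl\to W_+,\qquad T(a,b)=b-Ga,
\]
is Fredholm of index $d$.
\end{definition}

By \eqref{eq:ab}, the graph of $G$ consists of the boundary values of those $F$ with $\db F=0$ on $D$. So the definition says that the mismatch operator, from this graph to $W/W_\gl$, is Fredholm of index $d$. This is the condition of \cite[Section 4.3]{Z}. Up to normalization, the norm used there is obtained from ours by replacing $b_j$ with $b_j-G_{jj}a_j$, so the two norms are equivalent.

\begin{remark}\label{rem:dbar}
In all our positive results $\|G\|<1$, so $G_D$ is onto by \eqref{eq:GG}. By \eqref{eq:ab}, the operator $\db$ from sections to $L^2(D)$ has kernel $\operatorname{Ker}T$ and image $G_D^{-1}(\operatorname{Im}T)$. Hence it too is Fredholm of index $d$.
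\end{remark}

\begin{lemma}\label{lm:ext}
The conditions $\|G\|_\ess<1$, $\|G\|<1$ and \eqref{eq:ext} are equivalent.
\end{lemma}

\begin{proof}
For real $u\in\cH$ one has $b=\bar a$, so \eqref{eq:ab} gives $(1-\|G\|)\|a\|\le\|\db u\|_{L^2(D)}$. Thus $\|G\|<1$ implies \eqref{eq:ext}. Conversely, apply \eqref{eq:ext} to the function $F$ with $\db F=a\in W_-$. This gives $\|a\|^2\le C\|Sa\|_{L^2(D)}^2=C(\|a\|^2-\|Ga\|^2)$, so $\|G\|<1$.

Suppose that $\|G\|_\ess<1=\|G\|$. Then $\operatorname{Ker}(1-G^*G)$ is nonzero and finite-dimensional. It is identified by $\db$ with the space $\mathcal N$ of those $F\in\cH$ for which $\nabla F=0$ almost everywhere on $D$. Take a nonzero real $u\in\mathcal N$ on one sphere. Its trace on some $\gamma_j$ is nonconstant.

For each smooth $\chi$ with bounded derivative, the function $\chi(u)$, made harmonic in the holes, again lies in $\mathcal N$. A nonconstant indicator function does not belong to $H^{1/2}$, so $u|_{\gamma_j}$ has infinite essential range. Hence the traces $\chi(u|_{\gamma_j})$ span an infinite-dimensional space, a contradiction.
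\end{proof}

\section{Gluing by arbitrary diffeomorphisms}\label{s:glue}

\subsection{One handle}
The space $W_\gl$ is the orthogonal sum of subspaces $W_\gl^{jj'}$, one for each pair. Call a pair \emph{regular} if $\psi_j$ is constant, and \emph{exceptional} otherwise. By Stokes' formula, boundary values $f=(a,b)$ and $\tilde f=(\tilde a,\tilde b)$ on $\gamma_j$ satisfy
\[
[f,\tilde f]_j:=\langle b,\tilde b\rangle-\langle a,\tilde a\rangle=\frac1{2i}\int_{\partial R_j}\overline{\tilde f}\,df.
\]
This Hermitian form is nondegenerate, and pull-back by $\varphi_j$ changes its sign.

\begin{lemma}\label{lm:reg}
For a regular pair, choose the labels so that $|\psi_j|\ge1$, and put $\omega_j=1$, $\omega_{j'}=|\psi_j|^2$. Then the projection $(a,b)\mapsto b$ is a bijection from $W_\gl^{jj'}$ onto the corresponding summand of $W_+$. On $W_\gl^{jj'}$,
\begin{equation}\label{eq:unit}
\omega_j\|a_j\|^2+\omega_{j'}\|a_{j'}\|^2=\omega_j\|b_j\|^2+\omega_{j'}\|b_{j'}\|^2.
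\end{equation}
\end{lemma}

\begin{proof}
The space $W_\gl^{jj'}$ is the graph of the bijection $\Theta=\psi_j\varphi_j^*$, and $[\Theta f,\Theta\tilde f]_j=-|\psi_j|^2[f,\tilde f]_{j'}$. For the form $\omega_j[\,,]_j+\omega_{j'}[\,,]_{j'}$, a vector $(f_j,f_{j'})$ is orthogonal to this graph exactly when $[\Theta f,f_j-\Theta f_{j'}]_j=0$ for all $f$. Thus the graph equals its own orthogonal complement.

In particular \eqref{eq:unit} holds, so the projection is injective with closed range. Suppose that $b$ is orthogonal to this range in the weighted inner product. Then the vector with components $a=0$ and $b$ lies in the orthogonal complement of the graph, hence in the graph. By \eqref{eq:unit}, $b=0$.
\end{proof}

\begin{lemma}\label{lm:exc}
For an exceptional pair, the projection $(a,b)\mapsto b$ on $W_\gl^{jj'}$ is Fredholm of index $\ind\psi_j+1$. Along any weakly null sequence in $W_\gl^{jj'}$,
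\[
\|a_j\|\le M\|b_{j'}\|+o(1),\qquad \|a_{j'}\|\le M\|b_j\|+o(1).
\]
\end{lemma}

\begin{proof}
Parametrize the two curves by Riemann maps of the holes. Then $a$ and $b$ correspond to the projections $P_-$ and $P_+$ onto the strictly negative and strictly positive Fourier modes. The operators $P_\pm\psi_j-\psi_jP_\pm$ and $P_\pm\varphi_{j'}^*-\varphi_{j'}^*P_\mp$ have smooth kernels, so they are compact on $H^{1/2}$ (see \cite[Chapter 6]{PS}).

The map $g\mapsto(\psi_jg,\varphi_{j'}^*g)$ is an isomorphism from $H^{1/2}(\gamma_j)$ onto $W_\gl^{jj'}$. By Lemma~\ref{lm:reg} with multiplier $1$, the map $g\mapsto(P_+g,P_+\varphi_{j'}^*g)$ is onto, and its kernel consists of the constants. So it has index $1$. Modulo compact operators, replacing $P_+g$ by $P_+\psi_jg$ composes this map with the Toeplitz operator $P_+\psi_jP_+$. With our orientation of $\gamma_j$, that operator has index $\ind\psi_j$.

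Now let $g$ run through a weakly null sequence, and use the seminorm $(\|a\|^2+\|b\|^2)^{1/2}$ on boundary values. Since $\varphi_{j'}^*P_-g=P_+\varphi_{j'}^*g+o(1)$, and pull-back changes the sign of $[\,,]$, we get $\|P_-g\|=\|b_{j'}\|+o(1)$. Next,
\[
\|a_j\|=\|\psi_jP_-g\|+o(1)\le M\|P_-g\|+o(1).
\]
The inequality is Dirichlet's principle, applied to the product of the harmonic extensions of $\psi_j$ and $P_-g$. The second estimate follows by symmetry.
\end{proof}

\subsection{The operator criterion}

\begin{theorem}\label{th:op}
Suppose that $M\|G\|_\ess<1$, or that $q+M\|\cC\|_\ess<1$. Then the Riemann--Roch theorem holds, whatever the diffeomorphisms $\varphi_j$ are.
\end{theorem}

\begin{proof}
Introduce equivalent norms $\|\cdot\|_\omega$ on $W_\pm$. For regular pairs use the weights of Lemma~\ref{lm:reg}. For exceptional pairs give weight $1$ to $\|a_j\|^2$ and weight $M^2$ to $\|b_j\|^2$. All weights lie in $[1,M^2]$. By the two lemmas,
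\[
\|a\|_\omega\le\|b\|_\omega+o(1)
\]
along weakly null sequences in $W_\gl$.

Along such sequences we also have $\|Ga\|_\omega\le\theta\|a\|_\omega+o(1)$ with $\theta<1$. Under the first hypothesis, take $\theta=M\|G\|_\ess$. Under the second, take $\theta=q+M\|\cC\|_\ess$: the weights commute with the regular diagonal blocks, and the finitely many exceptional blocks are compact.

Put $T_s(a,b)=b-sGa$ for $0\le s\le1$. If $T_s(a,b)\to0$ along a weakly null sequence, then $\|a\|_\omega\le\theta\|a\|_\omega+o(1)$, so the sequence tends to $0$ in norm. Hence every $T_s$ has closed range and finite-dimensional kernel. By the two lemmas, $T_0$ is Fredholm of index $d$. The index of semi-Fredholm operators is locally constant, so $T_1=T$ is Fredholm of index $d$.
\end{proof}

\begin{corollary}\label{cor:Z}
Quasi-circular data satisfying \textup{(i)} and \textup{(iii)} satisfy the Riemann--Roch theorem. They need not be quasi-Schottky.
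\end{corollary}

\begin{proof}
Quasi-circularity, as defined in \cite[Sections 2.3 and 4.5]{Z}, means that holomorphic functions on $R_j$ extend to the sphere with a uniformly bounded increase of the Dirichlet norm. By \eqref{eq:ab} and \eqref{eq:GG}, applied to the single hole $R_j$, this says that $q<1$. The proof of \cite[Theorem 4.30]{Z} shows that (iii) makes $\cC$ compact.
\end{proof}

\subsection{The double}
The double is formed by gluing each $\gamma_j$ to its mirror image by $z\mapsto\bar z$. On a round circle this map agrees with a M\"obius map. Let $\Psi$ act on $W_\pm$ by positive constants $\psi_j$, bounded above and below. Consider the bundle on the double given by $f^{\rm mirror}(\bar z)=\psi_jf(z)$ on $\gamma_j$.

\begin{lemma}\label{lm:double}
For this bundle, $T$ is Fredholm if and only if the self-adjoint operator $\Psi-G^*\Psi G$ on $W_-$ is Fredholm. Here $G$ refers to the original model.
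\end{lemma}

\begin{proof}
Pull the mirror boundary values back by $z\mapsto\bar z$. This interchanges $\partial$ and $\db$, so it turns the operator $G$ of the mirror model into $G^*$. The gluing condition says that the pulled-back values equal $(\Psi a,\Psi b)$. Hence
\[
T(a,b)=(b-Ga,\ \Psi a-G^*\Psi b).
\]
In the variables $a$ and $b-Ga$ this operator is triangular, with diagonal entries $1$ and $\Psi-G^*\Psi G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
By Lemma~\ref{lm:ext}, (a) means that $\|G\|<1$. This bound is inherited by any collection of copies and mirror images, so Theorem~\ref{th:op} gives (b). Clearly (b) implies (c). If (c) holds, then $1-G^*G$ is Fredholm by Lemma~\ref{lm:double}. Thus $\|G\|_\ess<1$, and Lemma~\ref{lm:ext} gives (a).
\end{proof}

\section{Holes of positive density}\label{s:dens}

In this section the holes are round, so $G=\cC$.

\subsection{Sparse families}

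\begin{definition}
Let $0<\nu<1$ and $\rho>0$. Consider finitely many discs $R_k=\{|z-c_k|<r_k\}$ with disjoint closures and $r_1\ge r_2\ge\dots\ge r_n$. Put $R_{>k}=\bigcup_{l>k}R_l$. The family is \emph{$(\nu,\rho)$-sparse} if, for every $k$, the set $R_{>k}$ occupies at most the fraction $\nu$ of every disc of radius $\rho$ in $\HH_k$.

Let $\kappa(\nu)$ be the upper limit, as $\rho\to0$, of the supremum of $\|G\|$ over all such families.
\end{definition}

\begin{proposition}\label{pr:main}
If $\nu<\nu_*$, then $\kappa(\nu)<1$. For all $\nu$, one has $\kappa(\nu)\le2\nu^{1/2}+5\nu^{2/3}$.
\end{proposition}

The proof occupies Sections~\ref{ss:corr}--\ref{ss:end}. We begin with two observations.

Since $\nu<1$, for $l>k$ the disc $R_l$ has radius less than $\rho$ in $\HH_k$. So $\lambda_{kl}\to\infty$ uniformly as $\rho\to0$. If the gap between the two discs equals $Nr_l$, then
\[
\cosh\lambda_{kl}=\frac{|c_k-c_l|^2-r_k^2-r_l^2}{2r_kr_l}\le1+2N+\frac{N^2}2.
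\]
Consequently
\begin{equation}\label{eq:sep}
\dist(R_k,R_l)\ge Nr_l\quad(k<l),\qquad N=N(\rho)\to\infty\ \text{ as }\rho\to0.
\end{equation}

Next, identify complex functions with plane vector fields, so that $\nabla v=2\db v$ for real $v$. The elements of $W_-$ are then the gradients of real harmonic functions in the holes.

\begin{lemma}\label{lm:dual}
$\|G\|$ is the supremum of $-\re\int a\,Sa$ over the unit vectors $a\in W_-$. For any such $a$, and any nonzero real $v\in H^1(\C)$,
\[
-\re\int a\,Sa\le1-\frac{2\bigl(\int a\cdot\nabla v\bigr)^2}{\|\nabla v\|^2}.
\]
\end{lemma}

\begin{proof}
The complex bilinear form $\int\tilde a\,Sa$ on $W_-$ is symmetric and has norm $\|G\|$. Polarization gives the first assertion.

The map $\sigma\colon a\mapsto\overline{Sa}$ is an orthogonal involution of the real Hilbert space $L^2(\C)$, and it fixes $\nabla v$. Therefore, for $\tilde a=a-s\nabla v$ with $s$ real,
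\[
1-\re\int a\,Sa=\langle(1-\sigma)a,a\rangle=\langle(1-\sigma)\tilde a,\tilde a\rangle\le2\|\tilde a\|^2.
\]
Minimize over $s$.
\end{proof}

Our task is thus to find a function $v$ of controlled energy whose gradient is close to $a$ on the holes.

\subsection{Correctors}\label{ss:corr}
Fix $L>1$ and two auxiliary functions, both compactly supported in $L\D$:
\begin{itemize}
\item a smooth radial function $\eta$ equal to $1$ near $\bar\D$;
\item a real Lipschitz function $w^0$, smooth on $\{|z|\ge1\}$ and equal to $-y$ on $\D$.
\end{itemize}
Below, constants $C$ depend only on $\nu$ and these choices. The symbol $o(1)$ refers to $\rho\to0$ and is uniform over sparse families and over $a$.

Let $a=\nabla h$ on $\D$, with $h$ real harmonic and $h(0)=0$. Put $h^*(z)=h(1/\bar z)$. Define $Ea$ to be $h$ on $\D$ and $\eta h^*$ outside. Integration by parts gives
\[
\int_{|z|>1}|\nabla Ea|^2=\|a\|^2+\int_{|z|>1}|\nabla\eta|^2(h^*)^2.
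\]
By Fourier expansion, $\int_0^{2\pi}h^*(re^{i\vartheta})^2d\vartheta\le r^{-2}\|a\|^2$. Hence
\begin{equation}\label{eq:tau}
\int_{|z|>1}|\nabla Ea|^2\le\tau\|a\|^2,\qquad\tau=1+\int_1^L\eta'(r)^2\,\frac{dr}r.
\end{equation}
By approximating $(L^2-r^2)/(L^2-1)$, one can make $\tau$ arbitrarily close to $1+2/(L^2-1)$.

For $\xi\in\C$, let $w^\xi$ be $|\xi|$ times a rotated copy of $w^0$, chosen so that $\nabla w^\xi=-\xi$ on $\D$. The \emph{corrector} of the pair $(a,\xi)$ is $w=Ea+w^\xi$. It satisfies $\nabla w=a-\xi$ on $\D$. For $|z|>1$ put
\[
\delta(z)=\dist(z,\D),\qquad m(z)=\delta(z)\sup_{|\zeta-z|\le\delta(z)/2}|\nabla^2w(\zeta)|.
\]
Then
\begin{equation}\label{eq:m}
\|\nabla w\|^2+\int_{|z|>1}m^2\le C\bigl(\|a\|^2+\pi|\xi|^2\bigr).
\end{equation}
Indeed, $m$ vanishes for $|z|>2L$. The contributions of $w^\xi$, and of the terms in which $\eta$ is differentiated, are bounded pointwise by $C(|\xi|+\|a\|)$. By the interior estimate for harmonic functions, the square of the contribution of $\eta\nabla^2h^*$ is at most $C$ times the mean of $|\nabla h^*|^2$ over $\{|\zeta-z|<3\delta(z)/4\}$. Integrating in $z$ and using Fubini's theorem gives \eqref{eq:m}.

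We transplant correctors to $R_k$ by the rule $w\mapsto r_kw((z-c_k)/r_k)$. The disc with centre $c_k$ and radius $Lr_k$ is denoted by $LR_k$.

\subsection{The recursion}
Fix a sparse family and a unit vector $a\in W_-$. Take $\rho$ so small that $N\ge6L+2$. Starting with $v_0=0$, define
\[
\xi_k=\nabla v_{k-1}(c_k),\qquad v_k=v_{k-1}+w_k,\qquad v=v_n,
\]
where $w_k$ is the corrector of $(a_k,\xi_k)$ on $R_k$. By \eqref{eq:sep}, the closure of $LR_k$ misses the closures of the earlier holes. So $v_{k-1}$ is smooth on $LR_k$, and $w_k$ vanishes on the earlier holes. Put
\[
X^2=\sum_k|R_k|\,|\xi_k|^2,\qquad Z^2=1+X^2,\qquad g_k=\bigl(|\xi_k+\nabla w_k|^2-|\xi_k|^2\bigr)_+.
\]

\begin{lemma}\label{lm:rec}
One has
\begin{align}
\|\nabla v-a\|_{L^2(R)}&\le o(1)Z,\label{eq:r1}\\
\|\nabla v\|^2&\le\sum_k\|\nabla w_k\|^2+o(1)Z^2,\label{eq:r2}\\
X^2&\le\nu\sum_k\int_{\C\smallsetminus R_k}g_k+o(1)Z^2.\label{eq:r3}
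\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: $v_{k-1}$ is almost affine on $LR_k$.} Put $e_k=\sup_{LR_k}|\nabla v_{k-1}-\xi_k|$. We claim that
\begin{equation}\label{eq:ek}
\sum_k|R_k|e_k^2\le CN^{-2}Z^2.
\end{equation}
Fix $k$. Only the indices $i<k$ with $LR_i\cap LR_k\ne\emptyset$ contribute to $e_k$. For these, $\delta_i=\dist(R_i,R_k)$ satisfies $Nr_k\le\delta_i\le2Lr_i$. If $i<i'$ are two such indices, then
\[
Nr_{i'}\le\dist(R_i,R_{i'})\le\delta_i+\delta_{i'}+2r_k\le\delta_i+(2L+2)r_{i'}.
\]
So $\delta_i\ge4Lr_{i'}\ge2\delta_{i'}$, and therefore $\sum_i(r_k/\delta_i)^2\le2N^{-2}$.

Let $m_i$ be the function $m$ for the corrector $w_i$. For $z\in R_k$, the disc of radius $\dist(z,R_i)/2$ about $z$ contains $LR_k$. Hence
\[
e_k^2\le\Bigl(Lr_k\sum_i\frac{m_i(z)}{\delta_i}\Bigr)^2\le\frac{2L^2}{N^2}\sum_{i<k}m_i(z)^2.
\]
Integrate over $R_k$, sum over $k$, and apply \eqref{eq:m}. This proves \eqref{eq:ek}.

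\emph{Step 2: telescoping.} On $R_k$ we have $\nabla v-a=\nabla v_{k-1}-\xi_k$, so \eqref{eq:ek} gives \eqref{eq:r1}. Next,
\begin{equation}\label{eq:tel}
|\nabla v_k|^2-|\nabla v_{k-1}|^2=\bigl(|\xi_k+\nabla w_k|^2-|\xi_k|^2\bigr)+2\nabla w_k\cdot(\nabla v_{k-1}-\xi_k).
\end{equation}
By \eqref{eq:m}, \eqref{eq:ek} and the Cauchy--Schwarz inequality, the $L^1$ norms of the last terms add up to $o(1)Z^2$. Integrate \eqref{eq:tel} over $\C$, use $\int\nabla w_k=0$, and sum over $k$. This gives \eqref{eq:r2}.

Integrating over $R_{>k}$ instead, we get
\[
\sum_l\int_{R_l}|\nabla v_{l-1}|^2\le\sum_k\int_{R_{>k}}g_k+o(1)Z^2.
\]
By \eqref{eq:ek}, the left side equals $X^2+o(1)Z^2$.

\emph{Step 3: the density.} It remains to estimate $\int_{R_{>k}}g_k$. Normalize so that $R_k=\D$, and drop the index from $g_k,w_k,\xi_k,m_k$. Let $\mu$ be the hyperbolic area on $\HH_k$, and put $\tilde g=g\,(|z|^2-1)^2/4$, so that $\tilde g\,d\mu=g\,dx\,dy$.

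Let $A$ be the operator of averaging over hyperbolic discs of radius $\rho$. It is symmetric, and $A1_{R_{>k}}\le\nu$. Thus
\[
\int_{R_{>k}}\tilde g\,d\mu\le\nu\int\tilde g\,d\mu+\int|\tilde g-A\tilde g|\,d\mu
\le\nu\int\tilde g\,d\mu+\rho\int|\nabla\tilde g|_{\rm hyp}\,d\mu.
\]
For the last step, integrate the derivative of $\tilde g$ along geodesics and use the invariance of the Liouville measure under the geodesic flow. The last integral is at most
\[
C\int_{1<|z|<L}(\delta|\nabla g|+g)\le C\int_{1<|z|<L}(|\xi|+|\nabla w|)(m+|\nabla w|)\le C\bigl(\|a_k\|^2+|R_k||\xi|^2\bigr).
\]
Summing over $k$ gives \eqref{eq:r3}.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:main}}\label{ss:end}
Suppose first that $\nu<\nu_*$. Choose a detour $f$ with $\nu\cE(f)<\pi$, and take $w^0=f-y$, with $L$ large enough. On the unit disc model,
\[
\bigl(|\xi+\nabla w|^2-|\xi|^2\bigr)_+\le\bigl(|\xi+\nabla w^\xi|^2-|\xi|^2\bigr)_++2|\xi+\nabla w^\xi|\,|\nabla Ea|+|\nabla Ea|^2.
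\]
The first term on the right has integral $|\xi|^2\cE(f)$. So \eqref{eq:r3} gives
\[
X^2\le\frac{\nu\cE(f)}\pi X^2+C(X+1)+o(1)(1+X^2).
\]
It follows that $X\le C$ for small $\rho$. By \eqref{eq:m}, \eqref{eq:r1} and \eqref{eq:r2}, we have $\int a\cdot\nabla v=1+o(1)$ and $\|\nabla v\|\le C$. Lemma~\ref{lm:dual} gives $\kappa(\nu)<1$.

For the explicit bound take $w^0=-E(\nabla y)$, so that $w_k=E(a_k-\xi_k)$. Put $\ell=L^2-1$ and $Y^2=\sum_k\|a_k-\xi_k\|^2_{L^2(R_k)}$. Then $|Y-1|\le X$. We have $g_k\le|\nabla w_k|^2+2|\xi_k||\nabla w_k|$, and $|LR_k\smallsetminus R_k|=\ell|R_k|$. So \eqref{eq:tau} and \eqref{eq:r3} give
\[
X^2\le\nu\tau Y^2+2\nu\sqrt{\ell\tau}\,XY+o(1)(X^2+Y^2).
\]
Hence $X\le(\alpha+o(1))Y$, where $\alpha=\sqrt{\nu\tau}\,\bigl(\sqrt{\nu\ell}+\sqrt{1+\nu\ell}\bigr)$. If $\alpha<1$, then $Y\le(1-\alpha)^{-1}+o(1)$, and $\|\nabla v\|^2\le(1+\tau)Y^2+o(1)$. By Lemma~\ref{lm:dual},
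\[
\kappa(\nu)\le1-\frac{2(1-\alpha)^2}{1+\tau}\le\frac{\tau-1}2+2\alpha.
\]

Write $\nu=s^6$. We may assume $s\le0.6$, since otherwise $2s^3+5s^4>1\ge\kappa(\nu)$. Take $\ell=s^{-4}$ and let $\tau\to1+2s^4$. In the limit,
\[
\alpha\le s^3(1+s^4)(1+s+s^2/2)\le s^3+2s^4<1.
\]
Therefore $\kappa(\nu)\le2s^3+5s^4$.\qed

\subsection{The Riemann--Roch theorem for round holes}
Finitely many holes are exempt from the density condition. We separate them by a partition of unity, as in the IMS localization formula for Schr\"odinger operators.

\begin{lemma}\label{lm:loc}
If the holes have density $\nu$, and $\nu<\nu'<1$, then $\|G\|_\ess\le\kappa(\nu')$.
\end{lemma}

\begin{proof}
Extend $\cC$ to $L^2(R)$ as $1_RS1_R-\sum_j1_{R_j}S1_{R_j}$. Its kernel is holomorphic in both variables, so the extension vanishes on $W_-^\perp$. It therefore has the same norm and essential norm as $G$.

Fix $\varepsilon>0$, a small $\rho$ with $\nu(\rho)<\nu'$, and a corresponding finite set $J_0$. Consider a finite family of holes on one sphere, with at most one index in $J_0$. Place $\infty$ outside their closures, so close to the exempt hole (if there is one) that this hole becomes the largest. The family is then $(\nu',\rho)$-sparse. If $\rho$ was chosen small enough, its operator has norm at most $\kappa(\nu')+\varepsilon$. By exhaustion, the same bound holds for infinite families with at most one index in $J_0$.

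This settles all but finitely many spheres. On each of the others, choose smooth real functions $\chi_i$, one for each $i\in J_0$ belonging to that sphere, with $\sum\chi_i^2=1$ and $\chi_i=1$ on $R_i$. Each $\chi_i$ vanishes on the other exempt holes. By the Cauchy--Schwarz inequality, $\|\sum\chi_i\cC\chi_i\|\le\kappa(\nu')+\varepsilon$.

The kernel of $\cC-\sum\chi_i\cC\chi_i$ is the kernel of $\cC$ multiplied by $\frac12\sum(\chi_i(z)-\chi_i(\zeta))^2$. It is bounded with respect to the spherical metric, so this difference is compact.
\end{proof}

Theorems~\ref{th:A}(1) and~\ref{th:B}(1) now follow from Proposition~\ref{pr:main}, Lemma~\ref{lm:loc} and Theorem~\ref{th:op}.

\begin{amplification}
Suppose that holes of arbitrary shape are contained, one in each, in round discs with disjoint closures and density $\nu$. Then the Riemann--Roch theorem holds for all gluing diffeomorphisms, provided that $q+M(2\nu^{1/2}+5\nu^{2/3})<1$.
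\end{amplification}

\begin{proof}
The operator $\cC$ of the holes is a compression of the extended operator $\cC$ of the discs. Apply the second case of Theorem~\ref{th:op}.
\end{proof}

\section{Curves of critical density}\label{s:ex}

\subsection{Drafts and cells}
We build families of holes in stages, keeping track of a region reserved for future holes. Fix $\nu\in(0,1)$ and $\varepsilon>0$.

\begin{definition}
A \emph{draft} is a finite family of discs $R_j\subset\C$ with disjoint closures, together with a bounded open set $U$ disjoint from these closures. Put $\chi=1_R+\nu1_U$. The draft is \emph{admissible} if, for every $j$,
\[
\sup_B\int_B(\chi-\nu)\,d\mu_j<\varepsilon.
\]
Here $\mu_j$ is the area of $\HH_j$, and $B$ runs over all discs of finite radius in $\HH_j$.

A \emph{cell} is a square $Q=(-n,n)^2$ with $n>1$, together with an open set $V\subset Q\smallsetminus\bar\D$, such that
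\[
|Q\smallsetminus V|\ge\pi/\nu,\qquad 4\pi/(n^2-1)<\varepsilon.
\]
To \emph{insert} the cell into a closed square contained in $U$, map $Q$ onto that square by a similarity. Add the image of $\D$ to the family of holes, and replace the part of $U$ in the square by the image of $V$.
\end{definition}

A draft with a single hole is admissible.

\begin{lemma}\label{lm:ins}
Fix an admissible draft, a cell, and a compact set $K\subset U$. Inserting the cell into finitely many non-overlapping squares in $K$ gives an admissible draft, provided that the squares are small enough.
\end{lemma}

\begin{proof}
Consider a new hole $R_j$. In its own square, outside $R_j$, we have $\chi\le\nu$. The exterior of that square has $\mu_j$-area at most $4\pi/(n^2-1)<\varepsilon$. So the condition holds for $j$.

Now consider an old hole $R_j$. The change in $\chi$ is bounded by $1$ and supported in the squares. Its Euclidean integral over each square is nonpositive, because $\pi+\nu|V|\le\nu|Q|$. Suppose that the sides are at most $\delta$. The density of $\mu_j$ is Lipschitz on $K$, and the squares meeting $\partial B$ have total area $O(\delta)$, uniformly in $B$. Hence the supremum increases by at most $O(\delta)$.
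\end{proof}

\begin{lemma}\label{lm:ass}
For $m\ge1$, take a draft which is admissible for parameters $(\nu_m,\varepsilon_m)$, where $\nu_m\to\nu$ and $\varepsilon_m\to0$. Move its holes by a similarity into $O_m=\{|z-4^m|<1\}$. The union of the resulting families has density at most $\nu$.
\end{lemma}

\begin{proof}
Let $J_0$ index the holes of the first $m_0$ drafts, and let $R_j\subset O_m$. For $i\ne m$, the area of $O_i$ in $\HH_j$ is at most its hyperbolic area in the complement of $\bar O_m$, which is $O(4^{-4i})$. So for every disc $B\subset\HH_j$,
\[
\Bigl|B\cap\bigcup_{l\notin J_0}R_l\Bigr|_j\le\sup_{i>m_0}\bigl(\nu_i|B|_j+\varepsilon_i\bigr)+O(4^{-4m_0}).
\]
Let $m_0\to\infty$.
\end{proof}

\subsection{Failure for the bundle $\cO$}
We need the following consequence of the definition of $\nu_*$. It is proved in Section~\ref{ss:cell}. Piecewise affine functions are continuous and have finitely many pieces.

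\begin{lemma}\label{lm:cell}
Let $\nu_*<\nu<1$. There are a square $Q=(-n,n)^2$ containing $\bar\D$ and a piecewise affine function $u_*$, equal to $x$ outside $Q$, such that
\[
\int_{Q\smallsetminus\D}|\nabla u_*|^2<|Q|,\qquad\bigl|\D\cup\{\nabla u_*=0\}\bigr|\ge\pi/\nu.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:A}\textup{(2)}]
Fix $\nu\in(\nu_*,1)$ and $\varepsilon>0$. The conclusions of Lemma~\ref{lm:cell} persist when $Q$ is enlarged, so we may assume that $4\pi/(n^2-1)<\varepsilon$. Let $V$ be the union of the open pieces of $Q\smallsetminus\bar\D$ on which $\nabla u_*\ne0$. Then $(Q,V)$ is a cell. Write $\int_{Q\smallsetminus\D}|\nabla u_*|^2=(1-c)|Q|$, where $c>0$.

Start with the single hole $\D$ and a compactly supported piecewise affine function $u$ equal to $x$ on $\D$. Let $U$ be the union of the open pieces outside $\bar\D$ on which $\nabla u\ne0$. We maintain two properties: $\nabla u=0$ almost everywhere on $D\smallsetminus U$, and $U$ is a finite union of open sets on each of which $u$ is affine.

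Cover at least half of each of these sets by small non-overlapping squares with a side parallel to $\nabla u$. Insert the cell into each square, with its $x$-axis pointing along $\nabla u$. In the coordinates of the cell, $u=c_1+c_2x$; replace it there by $c_1+c_2u_*$. The new function is continuous, and the two properties are preserved. By Lemma~\ref{lm:ins}, the new draft is admissible. The integral $\int_D|\nabla u|^2$ is multiplied by at most $1-c/2$.

After finitely many rounds, $\int_D|\nabla u|^2<\varepsilon$, while still $u=x$ on $\D$. Replace $u$ in the other holes by the harmonic extensions of its boundary values. Then $\int_R|\nabla u|^2\ge\pi$.

Carry this out for $\nu_m\downarrow\nu_*$ and $\varepsilon_m\downarrow0$. Assemble the drafts as in Lemma~\ref{lm:ass}, placing the support of the $m$-th function in $O_m$ as well. Dirichlet integrals are invariant under similarities, so \eqref{eq:ext} fails. By Theorem~\ref{th:C}, the Riemann--Roch theorem fails for $\cO$ on the double. The density is at most $\nu_*$, and by Theorem~\ref{th:A}(1) it is not smaller.
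\end{proof}

\subsection{Failure for bounded multipliers}

\begin{proof}[Proof of Theorem~\ref{th:B}\textup{(2)}]
Put
\[
\ell=2M-1,\qquad\nu=\ell^{-2},\qquad L^2=1+\ell,\qquad L_1^2=\ell+\ell^2.
\]
For large $Q$, the set $V=\{1<|z|<L\}\cup(Q\smallsetminus L_1\bar\D)$ satisfies $|Q\smallsetminus V|=\pi\ell^2$, so it defines a cell. Call $LR_l\smallsetminus\bar R_l$ the \emph{collar} of $R_l$.

Given an admissible draft and an open set $\Omega\subset U$, we \emph{fill} $\Omega$ as follows. Insert the cell into small squares covering at least half of $\Omega$. Then do the same in the part of $\Omega$ not yet covered by the discs $L_1\bar R_l$ of the new holes, and repeat. That part lies in $U$ up to a null set, and its area decreases geometrically. We obtain an admissible draft with arbitrarily small new holes. Their discs $L_1R_l$ are disjoint, lie in $\Omega$, and cover all but an arbitrarily small part of it. Their collars lie in the new set $U$.

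Let generation $0$ be the hole $\D$, with its collar as $U$. Obtain generation $i+1$ by filling the collars of generation $i$. Along the way we define unit vectors $a^i\in W_-$, supported on generation $i$ and constant on each hole. Put $a^0=\pi^{-1/2}1_\D$.

Suppose that $a^i=\sum\alpha_l1_{R_l}$. Outside $R_l$ we have $S1_{R_l}=-r_l^2(z-c_l)^{-2}$. Let $h^i$ equal $\overline{\alpha_lS1_{R_l}}$ on the collar of each $R_l$ of generation $i$, and zero elsewhere. Then $\|h^i\|^2=1-L^{-2}$. The integral over the collar of $(\bar z-\bar c_l)^{-2}$ times a function holomorphic in $LR_l$ vanishes. Therefore
\[
\int h^i\,Sa^i=\|h^i\|^2,\qquad\int h^i\,Sa^{k}=0\quad(k<i).
\]

Let $a^{i+1}$ be the normalization of $\sum h^i(c_l)1_{R_l}$, where the sum runs over generation $i+1$. As the filling becomes finer and more complete, this sum converges weakly to $L_1^{-2}h^i$, and its squared norm tends to $L_1^{-2}\|h^i\|^2$. Hence
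\[
\int a^{i+1}Sa^i\to\frac{\|h^i\|}{L_1}=\frac1{2M},\qquad\int a^{i+1}Sa^k\to0\quad(k<i).
\]

Stop after generation $2m-1$. Put $a=m^{-1/2}\sum_{i\text{ even}}a^i$ and $\tilde a=m^{-1/2}\sum_{i\text{ odd}}a^i$. These are unit vectors. Since $S$ is symmetric, $\int\tilde a\,Sa$ can be made as close as we wish to $(2m-1)/(2mM)$. In particular, we can arrange that
\begin{equation}\label{eq:odd}
\|1_{\rm odd}\,Ga\|\ge\frac1M-\frac1m,
\end{equation}
where $1_{\rm odd}$ restricts to the holes of odd generations.

Do this for each $m$, with $\varepsilon_m\to0$, and assemble the drafts by Lemma~\ref{lm:ass}. The density is at most $\nu$. The vectors $a$ become an orthonormal sequence supported on even holes and satisfying \eqref{eq:odd}.

Let $\Psi_s$ equal $s$ on odd holes and $1/s$ on even holes. Put $H_s=\Psi_s-G^*\Psi_sG$. Then $H_1\ge0$. Along our sequence,
\[
\langle H_Ma,a\rangle\le M^{-1}-M\|1_{\rm odd}Ga\|^2\le o(1).
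\]
The bottom of the essential spectrum of $H_s$ depends continuously on $s$. It is nonnegative at $s=1$ and nonpositive at $s=M$, so it vanishes for some $s\in[1,M]$. By Lemma~\ref{lm:double}, the Riemann--Roch theorem fails on the double for the multipliers $\Psi_s$.
\end{proof}

\begin{remark}
Take $M\ge3/2$ in this construction. It gives a single sphere with holes of density at most $1/4$, for which $G$ is not compact, by \eqref{eq:odd}. Condition (iii) therefore fails. Nevertheless, by Theorem~\ref{th:A}, every gluing of this sphere to itself satisfies the Riemann--Roch theorem for all unitary bundles.
\end{remark}

\section{Appendix: the variational problem}\label{s:app}

\subsection{Bounds for $\nu_*$}
Write $e=\nabla y$. The infimum in \eqref{eq:E} does not change if we allow all real $f$ such that
\begin{equation}\label{eq:class}
f=0\text{ on }\D,\qquad f-y\in W^{1,1}(\C)\cap W^{1,2}(\C).
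\end{equation}
Indeed, the difference between such an $f$ and a fixed detour is a limit, in both norms, of functions in $C_c^\infty(\C\smallsetminus\bar\D)$. The functional $\cE$ is continuous under this convergence, because
\[
\bigl|(|e+\zeta|^2-1)_+-(|e+\zeta'|^2-1)_+\bigr|\le|\zeta-\zeta'|\,(2+|\zeta|+|\zeta'|).
\]
Since $\int\nabla(f-y)=0$, we also have
\begin{equation}\label{eq:split}
\cE(f)=\int|\nabla(f-y)|^2+\int\bigl(1-|\nabla f|^2\bigr)_+.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:A}\textup{(3)}]
Let $f_0$ equal $0$ on $\D$ and $y(1-|z|^{-2})$ outside. By Dirichlet's principle, the first term in \eqref{eq:split} equals $2\pi+\|\nabla(f-f_0)\|^2$. The disc $\D$ contributes $\pi$ to the second term. If $\cE_*=3\pi$, the gradients of a minimizing sequence converge to $\nabla f_0$ in $L^2$. But $|\nabla f_0|<1$ near $z=1$, so the second term then stays bounded away from $\pi$. Thus $\cE_*>3\pi$.

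For the other bound take $f=\frac54f_0$ for $|z|\le\sqrt5$, and $f=y$ elsewhere. This function is continuous. On the annulus $1<|z|<\sqrt5$ we have $|\nabla f|=\frac54|1-z^{-2}|$. The first term in \eqref{eq:split} equals
\[
\int_{|z|<\sqrt5}\bigl(|\nabla f|^2-1\bigr)=\frac{25}{16}\cdot\frac{24\pi}5-5\pi=\frac{5\pi}2.
\]
If $|\nabla f|<1$ at a point of the annulus, then $|\arg z^{-2}|<\arcsin\frac45<1$. This confines $\arg z$ to a set of measure $2$. Also $|1-z^{-2}|\ge1-|z|^{-2}$. So the second term in \eqref{eq:split} is at most
\[
\pi+2\int_1^{\sqrt5}\Bigl(1-\frac{25}{16}(1-r^{-2})^2\Bigr)r\,dr=\pi+\frac{25}8\log5-\frac72<\pi+1.53.
\]
Since $1.53<\pi/2$, we get $\cE_*<4\pi$.
\end{proof}

\subsection{Proof of Lemma~\ref{lm:cell}}\label{ss:cell}
Choose $p$ with $\pi/\nu<p<\cE_*$. For a large square $Q=(-n,n)^2$ consider
\[
I(t,f)=\int_Q\bigl(t|\nabla f|^2-2f_y+1\bigr).
\]
Here $f\in H^1(Q)$ is real and vanishes on $\D$. The weight $t$ is measurable and satisfies
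\[
0\le t\le1,\qquad t=0\text{ on }\D,\qquad\int_Q(1-t)\ge p.
\]
The weights form a weak-$*$ compact convex set. The functional $I$ is affine and continuous in $t$, and convex and continuous in $f$. By the minimax theorem \cite{Si},
\[
\max_t\inf_fI=\inf_f\max_tI.
\]

\emph{Step 1: this value is positive for some $n$.} Suppose not. Choose $f_n$ with $\max_tI(t,f_n)\le1/n$. The function $\max_tI(t,\cdot)$ is convex and invariant under $f\mapsto-f(x,-y)$, so we may take $f_n$ odd in $y$.

Choose $\beta_n\ge0$ and a set $\Sigma\supset\D$ of area $p$ such that
\[
\{|\nabla f_n|^2<\beta_n\}\subset\Sigma\subset\{|\nabla f_n|^2\le\beta_n\}
\]
up to null sets. Taking $t=1-1_\Sigma$ gives
\begin{equation}\label{eq:Phi}
\int_Q\Phi_{\beta_n}(\nabla f_n)\le\beta_np+\frac1n,\qquad\Phi_\beta(\zeta)=\max(|\zeta|^2,\beta)-2\zeta\cdot e+1.
\end{equation}
The function $\Phi_\beta$ is convex in $\zeta$, nondecreasing and $1$-Lipschitz in $\beta$, and satisfies $\Phi_\beta(\zeta)\ge|\zeta-e|^2$. For $\beta>1$ we have $\Phi_\beta\ge(\sqrt\beta-1)^2$. Since $|Q|\to\infty$, \eqref{eq:Phi} implies $\limsup\beta_n\le1$.

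Pass to a subsequence along which $\beta_n\to\beta\le1$ and $f_n\to f$ weakly in $H^1_{\rm loc}$. Then $f$ is odd in $y$ and vanishes on $\D$. By lower semicontinuity,
\[
\int_\C\Phi_\beta(\nabla f)\le\beta p.
\]
In particular $\nabla(f-y)\in L^2$. Also $\beta>0$, because $\Phi_\beta(0)\ge1$.

Let $0<c<\sqrt\beta$. Put $g=(cy-f)_+$ for $y>0$, and $g=0$ for $y\le0$. On $\Omega=\{g>0\}$ we have $|f-y|>(1-c)y$. By Hardy's inequality,
\[
(1-c)^2|\Omega|\le\int_{y>0}\frac{(f-y)^2}{y^2}\le4\|\nabla(f-y)\|^2<\infty.
\]
Hence $\nabla g=(ce-\nabla f)1_\Omega$ lies in $L^1\cap L^2$. By the Sobolev inequality and the finiteness of $|\Omega|$, we get $g\in W^{1,1}\cap W^{1,2}$. In particular $\int g_y=0$, that is, $\int_\Omega f_y=c|\Omega|$.

The function $\tilde f=y-c^{-1}\bigl(g(x,y)-g(x,-y)\bigr)$ satisfies \eqref{eq:class}. It equals $f/c$ on $\Omega$ and on the mirror image of $\Omega$, and it equals $y$ elsewhere. Therefore
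\[
\cE_*\le\frac2{c^2}\int_\Omega\bigl(\max(|\nabla f|^2,c^2)-c^2\bigr)
=\frac2{c^2}\Bigl(\int_\Omega\Phi_{c^2}(\nabla f)-(1-c)^2|\Omega|\Bigr)\le\frac{\beta p}{c^2}.
\]
Letting $c\to\sqrt\beta$ gives $\cE_*\le p$, a contradiction.

\emph{Step 2: the conjugate function.} Fix $Q$ and $t$ with $\inf_fI(t,f)>0$. Increase $t$ slightly, so that it is bounded below on $Q\smallsetminus\D$ by a positive constant while still $\int_Q(1-t)>\pi/\nu$. This does not decrease $I$, and the infimum is now attained at some $f$.

By the Euler--Lagrange equation, the field $t\nabla f-e$, extended by zero outside $Q$, is divergence-free in $\C\smallsetminus\bar\D$. It vanishes near infinity, so it has a single-valued stream function. Thus there is a function $u$, equal to $x$ outside $Q$, with $(-u_y,u_x)=t\nabla f$ on $Q\smallsetminus\bar\D$. The same equation gives $\int t|\nabla f|^2=\int f_y$. Hence
\begin{equation}\label{eq:two}
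\int_{Q\smallsetminus\D}\frac{|\nabla u|^2}t=|Q|-I(t,f)<|Q|,\qquad\int_Q(1-t)>\frac\pi\nu.
\end{equation}

Extend $u$ over $\D$ as an $H^1$-function. Approximate it by a piecewise affine function equal to $x$ outside $Q$, keeping \eqref{eq:two}. On each open piece $P$ of $Q\smallsetminus\bar\D$, replace $t$ by its mean $t_P$. Since $1/t$ is convex in $t$, the inequalities \eqref{eq:two} still hold.

\emph{Step 3: lamination.} Consider a piece $P$ on which $\nabla u\ne0$. Let $s\ge0$ be a periodic piecewise affine function of one variable, with slope $-1$ on the fraction $1-t_P$ of each period and slope $1/t_P-1$ on the rest. Let $\chi\ge0$ be piecewise affine, compactly supported in $P$, and positive on all but a small part of $P$. On $P$, replace $u$ by
\[
u+\min\bigl(\delta\,s(u/\delta),\ \chi\bigr).
\]
As $\delta\to0$, the new gradient is $0$ on the fraction $1-t_P$ of $\{\chi>0\}$, and $\nabla u/t_P$ on the fraction $t_P$. The exception is a set whose area tends to zero and on which the gradient stays bounded.

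So the energy on $P$ can be made arbitrarily close to $|P||\nabla u|^2/t_P$, and the area of $\{\nabla u=0\}\cap P$ arbitrarily close to $(1-t_P)|P|$. Both inequalities in \eqref{eq:two} are strict. Doing this on every such piece therefore produces the required function $u_*$.\qed

\end{document}
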